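\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}

\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Block permanents]
{Marcus's block permanent inequality for matrices of small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marcus conjectured that the permanent of a positive semidefinite matrix
with $m\times m$ blocks of size $k$ is at least the permanent of its
matrix of block permanents. We prove this for all $m$ and $k$ when the
rank is at most $m/5$, when the rank is at most $2$, and when the rows
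are long on average. We also prove the Liang--So--Zhang inequality for
Kronecker products of matrices of small rank. Neither conjecture is
settled in full.
\end{abstract}

\maketitle

\section{Introduction}

Since Marcus found the permanent analogue of Hadamard's theorem
\cite{Marcus}, many determinant inequalities have been studied for
permanents with the direction reversed. Let $A$ be a positive
semidefinite Hermitian matrix of order $n=mk$, partitioned into
$k\times k$ blocks $A_{ij}$, and let $G=(\per A_{ij})_{i,j=1}^m$.
Marcus conjectured \cite[Conjecture 9]{MM} that
\begin{equation}\label{marcus}
\per A\ \ge\ \per G .
\end{equation}
This is the case of the trivial character of the wreath product
$S_k\wr S_m$ in Lieb's permanental dominance conjecture \cite{Lieb}. A
proof of that conjecture for the characters of the full symmetric group
has been announced by Sra \cite{Sra}, but it does not cover
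\eqref{marcus}. A survey of these problems is given in \cite{FZhang}.

Lieb proved \eqref{marcus} for $m=2$ \cite{Lieb}. Using symmetric webs
and their clasps, Tubbenhauer recently proved it for $m\le4$, for $m=5$
and $k\ge3$, and for $k$ above a bound which is logarithmic in $m$
\cite{Tubbenhauer}. For $k=2$, Prabha and Pattekar obtained quantitative
versions for $m=3,4$, and they report an announcement by Petkov for
$m=5,6$ \cite{PP}. For a fixed block size, each of these results covers
a bounded number of blocks.

Another line of work estimates permanents by Gaussian integrals. Anari,
Gurvits, Oveis Gharan and Saberi approximated the permanent of a
positive semidefinite matrix within an exponential factor \cite{AGOS},
and Anari and Ebrahimnejad improved the factor by adding an entropy term
\cite{AE}. A change of Gaussian covariance is also an ingredient of
T.~Zhang's proof of Chollet's conjecture \cite{TZhang}, which is the
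case of \eqref{marcus} where $k=2$ and every $A_{ij}$ is diagonal.
Before that, Ma had treated Chollet's conjecture in rank at most four by
integrals over spheres \cite{Ma}.

We compare the Gaussian integrals for $A$ and for $G$ directly. The
integral for $G$ is taken over the image of the symmetrizer on $k$
tensor factors. Taking the trace over all factors but one turns an
optimal covariance for $G$ into a trial covariance for $A$, and this
covariance is then counted $k$ times. In this way we prove
\eqref{marcus}, with no bound on the number of blocks, in each of the
following cases:
\begin{enumerate}
\item $\rank A\le 2$;
\item $\rank A\le m/5$, or $k\ge3$ and $\rank A\le m/3$;
\item $A$ has unit diagonal, and the geometric mean of the numbers
$\sum_q|a_{pq}|^2$, $1\le p\le n$, is at least $13k$.
\end{enumerate}
The first case uses \cite{Tubbenhauer} for $m\le 4$. Everything else is
proved here. We do not prove the whole conjecture. Our estimates lose a
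constant factor for each block, so they say nothing about matrices close
to block diagonal ones, for which \eqref{marcus} is an equality.

The paper is arranged as follows. Section~\ref{review} recalls
symmetrizers and states the Gaussian bounds. We treat rank $2$ in
section~\ref{ranktwo} and general rank in section~\ref{general}.
Section~\ref{application} contains applications to matrices of full rank
and to Kronecker products. The two Gaussian lemmas are proved in
section~\ref{lemmas}.

\section{Symmetrizers and Gaussian background}\label{review}

Inner products are linear in the second variable. We write
$\gamma=0.5772\ldots$ for Euler's constant. Since \eqref{marcus} is
trivial for $k=1$, we always assume $k\ge2$.

\subsection{Symmetrizers}\label{symm}

We write $A$ as the Gram matrix of vectors $v_{ia}$, $1\le i\le m$,
$1\le a\le k$, which span a Hilbert space $V$ of dimension $d=\rank A$.
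If one of the vectors is zero, both sides of \eqref{marcus} vanish.
Multiplying one vector by $c$ multiplies both sides by $|c|^2$. Thus in
proving \eqref{marcus} we may assume that all $v_{ia}$ are unit vectors,
and we do so from now on.

Let $P_k=\frac1{k!}\sum_{\pi\in S_k}\pi$ be the orthogonal projection of
$V^{\otimes k}$ onto $\Sym^kV$, and put
$$
f_i=\sqrt{k!}\;P_k(v_{i1}\otimes\cdots\otimes v_{ik}).
$$
Expanding $P_k$ gives the formula of Marcus and Newman \cite{MN},
$$
\ip{f_i}{f_j}=\per A_{ij}.
$$
Hence $G$ is the Gram matrix of $f_1,\ldots,f_m$, and $\|f_i\|^2\le k!$.

\begin{lem}\label{closing}
Let $\Gamma$ be a positive semidefinite operator on $\Sym^kV$. There is
a positive semidefinite operator $R$ on $V$ such that $\tr R=\tr\Gamma$
and
$$
\ip{f_i}{\Gamma f_i}\le k!\,\ip{v_{ia}}{Rv_{ia}}
\qquad\text{for all $i$ and $a$.}
$$
\end{lem}

\begin{proof}
We extend $\Gamma$ by zero to $V^{\otimes k}$, so that
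$\Gamma=P_k\Gamma P_k$. Since $P_k$ absorbs permutations, the partial
trace of $\Gamma$ over all factors except the $a$-th does not depend on
$a$. We call it $R$. Let $E_b$ be the orthogonal projection onto the
line through $v_{ib}$. Then
$$
\ip{f_i}{\Gamma f_i}=k!\,\tr\big(\Gamma\,(E_1\otimes\cdots\otimes E_k)\big).
$$
Replacing $E_b$ by the identity for every $b\ne a$ can only increase the
trace, and it gives $k!\,\tr(RE_a)$.
\end{proof}

The following two matrices show what can be expected.

\begin{exa}\label{example}
If all entries of $A$ are $1$, then $\per A=(mk)!$ and
$\per G=m!\,k!^m$. If $A$ is the direct sum of $m$ all-ones matrices of
order $k$, then $\rank A=m$ and $\per A=\per G=k!^m$.
\end{exa}

\subsection{Gaussian bounds}

Let $B$ be the Gram matrix of nonzero vectors $u_1,\ldots,u_N$ in a
finite dimensional Hilbert space $W$, and let $z$ be a standard complex
Gaussian vector in $W$. Wick's formula says that
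\begin{equation}\label{wick}
\per B=\E\prod_{j=1}^N|\ip{u_j}{z}|^2 .
\end{equation}
For a positive definite operator $\Sigma$ on $W$ we put
$$
D(\Sigma)=\tr\Sigma-\dim W-\log\det\Sigma .
$$
The next two lemmas bound $\per B$ from both sides by the relaxation of
Anari and Ebrahimnejad \cite{AE}. They are not new, but we prove them in
section~\ref{lemmas} in the form that we need.

\begin{lem}\label{lower}
For every positive definite operator $\Sigma$ on $W$,
$$
\log\per B\ \ge\ \sum_{j=1}^N\log\ip{u_j}{\Sigma u_j}-N\gamma-D(\Sigma).
$$
\end{lem}

\begin{lem}\label{upper}
There is a positive semidefinite operator $\Gamma$ on $W$ with
$\tr\Gamma=N$ such that the numbers $s_j=\ip{u_j}{(I+\Gamma)u_j}$
satisfy
\begin{equation}\label{critical}
\sum_{j=1}^N\frac{u_ju_j^*}{s_j}=I-(I+\Gamma)^{-1}
\end{equation}
and
$$
\per B\ \le\ e^{-N}\det(I+\Gamma)\prod_{j=1}^Ns_j .
$$
\end{lem}

\section{The inequality for matrices of rank $2$}\label{ranktwo}

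In this section the vectors $v_{ia}$ lie in $\mathbb{C}^2$. Let $\omega$
be the uniform probability measure on the unit sphere of $\mathbb{C}^2$.
Since $\E|z|^{2n}=(n+1)!$, equation~\eqref{wick} becomes
\begin{equation}\label{sphere}
\per A=(n+1)!\int\prod_{i,a}|\ip{v_{ia}}{z}|^2\,d\omega(z).
\end{equation}
For a unit vector $v$, the function $p=|\ip{v}{z}|^2$ is uniformly
distributed on $[0,1]$ under $\omega$, so $\int\log p\,d\omega=-1$. By
Jensen's inequality,
$$
\per A\ge(n+1)!\,e^{-n}.
$$
All entries of $G$ have modulus at most $k!$, so $\per G\le m!\,k!^m$.

We first try these bounds for $m=5$ and $k=3$. They give
\begin{equation}\label{fivethree}
\frac{\per A}{\per G}\ \ge\ \frac{16!}{5!\cdot6^5\cdot e^{15}}\ >\ 6 .
\end{equation}
For $k=2$ and $m=5,6$ they are not sufficient, and we will use
Lemma~\ref{closing} to improve both of them at once.

\begin{thm}\label{thmtwo}
If $\rank A\le2$, then $\per A\ge\per G$ for all $m$ and $k$.
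\end{thm}

\begin{proof}
By \cite{Tubbenhauer}, inequality \eqref{marcus} holds for every
positive semidefinite matrix with $m\le4$ and any $k$. So we assume
$m\ge5$.

Let $k\ge3$. It is enough to show that
$$
M(m,k)=\frac{(mk+1)!}{m!\,k!^m\,e^{mk}}
$$
is at least $1$. We have $M(5,3)>1$ by \eqref{fivethree}, and
$$
\frac{M(5,k+1)}{M(5,k)}=\prod_{j=2}^{6}\frac{5k+j}{e(k+1)}>1 .
$$
For $m\ge5$ and $k\ge3$ we also have
$$
\frac{M(m+1,k)}{M(m,k)}
=\frac1{(m+1)e^k}\prod_{j=1}^k\frac{mk+j+1}{j}
\ge\frac{(m+1)^{k-1}}{e^k}>1 .
$$
This proves the theorem for $k\ge3$.

Now let $k=2$. The operator $\frac1{2m}\sum_{i,a}v_{ia}v_{ia}^*$ has
eigenvalues $(1\pm r)/2$ for some $r\in[0,1]$. Let $w$ be a unit
eigenvector for $(1+r)/2$.

To bound $\per A$, we use the probability density
$q(z)=2|\ip{w}{z}|^2$ with respect to $\omega$. It satisfies
$$
\int q\log q\,d\omega=\int_0^12p\log(2p)\,dp=\log2-\tfrac12 .
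$$
Let $v$ be a unit vector and $c=|\ip{v}{w}|^2$. The conditional mean of
$q$ given $p=|\ip{v}{z}|^2$ is $2cp+2(1-c)(1-p)$. Therefore
$$
\int q(z)\log|\ip{v}{z}|^2\,d\omega
=-\tfrac12c-\tfrac32(1-c)=c-\tfrac32 .
$$
The sum of these numbers over the $2m$ vectors $v_{ia}$ is $mr-2m$. We
apply Jensen's inequality for the measure $q\,d\omega$ to
\eqref{sphere} and find
\begin{equation}\label{twolower}
\per A\ \ge\ \frac{\sqrt e}{2}\,(2m+1)!\;e^{mr-2m}.
\end{equation}

To bound $\per G$, we put $S=\frac1m\sum_if_if_i^*$. It is an operator
on the three dimensional space $\Sym^2\mathbb{C}^2$, and $\tr S\le2$.
Let $\theta$ be a unit vector in this space. Lemma~\ref{closing} for
$\Gamma=\theta\theta^*$ gives an operator $R$ of trace $1$ with
$$
\ip{\theta}{S\theta}\le\frac1m\sum_{i,a}\ip{v_{ia}}{Rv_{ia}}\le1+r .
$$
Thus the spectrum $(t_1,t_2,t_3)$ of $S$ is weakly majorized by
$(1+r,1+r,0)$. By \eqref{wick} and the inequality of arithmetic and
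geometric means,
$$
\per G\le\E\ip{z}{Sz}^m=\E(t_1X_1+t_2X_2+t_3X_3)^m,
$$
where $X_1,X_2,X_3$ are independent exponential variables of mean $1$.
The right-hand side is a symmetric, convex and increasing function of
$(t_1,t_2,t_3)\in[0,\infty)^3$, so it respects weak majorization. Hence
\begin{equation}\label{twoupper}
\per G\ \le\ (1+r)^m\,\E(X_1+X_2)^m\ \le\ e^{mr}(m+1)! .
\end{equation}

By \eqref{twolower} and \eqref{twoupper},
$$
\frac{\per A}{\per G}\ \ge\ \frac{\sqrt e}{2}\cdot\frac{(2m+1)!}{(m+1)!\,e^{2m}} .
$$
For $m=5$ the right-hand side is $27720\,e^{-19/2}>2$. Passing from $m$
to $m+1$ multiplies it by $(2m+2)(2m+3)/((m+2)e^2)$, which exceeds $1$
for $m\ge5$. This finishes the proof.
\end{proof}

\section{The inequality for matrices of rank at most $m/5$}\label{general}

We first find an upper bound for $\per G$ which only involves an
operator on $V$. We then use the same operator to bound $\per A$ from
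below.

\subsection{An upper bound for the permanent of $G$}

\begin{prop}\label{key}
There is a positive semidefinite operator $R$ on $V$ with $\tr R=m$ such
that the numbers $y_i=\min_a\ip{v_{ia}}{Rv_{ia}}$ satisfy
$$
\per G\ \le\ \big(k!\,e^{-3/4}\big)^m\prod_{i=1}^m\Big(y_i+\frac73\Big).
$$
\end{prop}

\begin{proof}
We apply Lemma~\ref{upper} to $f_1,\ldots,f_m\in\Sym^kV$ and obtain
$\Gamma$ and $s_1,\ldots,s_m$. Put $N_i=\|f_i\|^2$. We evaluate the
quadratic forms in \eqref{critical} at $f_i$ and keep only the $i$-th
term on the left. Together with the Cauchy--Schwarz inequality, this
gives
$$
\frac{N_i^2}{s_i}\le N_i-\ip{f_i}{(I+\Gamma)^{-1}f_i}\le N_i-\frac{N_i^2}{s_i}.
$$
Thus $N_i/s_i\le1/2$.

For $g\ge0$ we have
$$
\log(1+g)\le\frac{g}{\sqrt{1+g}}\le\frac g4+\frac g{1+g}.
$$
We sum this over the eigenvalues of $\Gamma$ and take the trace of
\eqref{critical}. The result is
$$
\log\det(I+\Gamma)\le\frac m4+\sum_{i=1}^m\frac{N_i}{s_i}.
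$$
Since $e^t\le1+\frac43t$ for $0\le t\le\frac12$, Lemma~\ref{upper}
yields
$$
\per G\le e^{-3m/4}\prod_{i=1}^ms_i\,e^{N_i/s_i}
\le e^{-3m/4}\prod_{i=1}^m\Big(\ip{f_i}{\Gamma f_i}+\frac73N_i\Big).
$$
Let $R$ be the operator given by Lemma~\ref{closing}. Then
$\ip{f_i}{\Gamma f_i}\le k!\,y_i$, and we know that $N_i\le k!$.
\end{proof}

\subsection{Comparison with the permanent of $A$}

\begin{thm}\label{thmrank}
Suppose that $k=2$ and $\rank A\le m/5$, or that $k\ge3$ and
$\rank A\le m/3$. Then
$$
\per A\ \ge\ e^{m/11}\,\per G .
$$
\end{thm}

\begin{proof}
Let $R$ and $y_i$ be as in Proposition~\ref{key}. For $x>0$ we put
$$
\sigma=(k-1)x+\frac74,\qquad \Sigma=\sigma I+\frac34R .
$$
Since $\det\Sigma\ge\sigma^d$,
$$
D(\Sigma)\le d(\sigma-1-\log\sigma)+\frac{3m}4 .
$$
The inequality of arithmetic and geometric means gives, for each $i$,
$$
\prod_{a=1}^k\ip{v_{ia}}{\Sigma v_{ia}}
\ge\Big((k-1)x+\frac34\Big(y_i+\frac73\Big)\Big)^k
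\ge\frac34\,k^kx^{k-1}\Big(y_i+\frac73\Big).
$$
We insert both estimates in Lemma~\ref{lower} and divide by the bound in
Proposition~\ref{key}. The factors $y_i+\frac73$ and $e^{-3m/4}$ cancel,
and we find
\begin{equation}\label{ratio}
\frac1m\log\frac{\per A}{\per G}\ \ge\
c_k(x)-\frac dm(\sigma-1-\log\sigma),
\end{equation}
where
$$
c_k(x)=\log\frac{3\,k^kx^{k-1}}{4\,k!}-k\gamma .
$$

For $k=2$ we take $x=21/4$, so that $\sigma=7$. Then
$$
c_2(x)=\log\frac{63}8-2\gamma>0.909,\qquad\frac{6-\log7}5<0.811,
$$
and the difference exceeds $1/11$.

For $k\ge3$ we take $x=3$. Then $\sigma\ge31/4$, and the subtracted term
in \eqref{ratio} is at most
$$
k-1+\frac13\Big(\frac34-\log\frac{31}4\Big)<k-1.43 .
$$
On the other hand, $c_3(3)=\log(243/8)-3\gamma>1.68$, and
$$
c_{k+1}(3)-c_k(3)=k\log\Big(1+\frac1k\Big)+\log3-\gamma\ge\log6-\gamma>1 .
$$
Hence $c_k(3)>k-1.32$, and the right-hand side of \eqref{ratio} exceeds
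$0.11$.
\end{proof}

The second matrix in Example~\ref{example} has rank $m$ and gives
equality in \eqref{marcus}. So for an inequality with an exponential
gap, the bound on the rank in Theorem~\ref{thmrank} cannot be improved
by more than a constant factor.

\section{Applications}\label{application}

\subsection{An inequality for all ranks}

Without a condition on the rank, Proposition~\ref{key} shows that
$\per A$ dominates the $k$-th power of $\per G$ up to an exponential
factor.

\begin{thm}\label{thmpower}
If $A$ has unit diagonal, then
$$
(\per G)^k\ \le\ \Big(\frac{5\,k!}2\Big)^{n}\per A .
$$
\end{thm}

\begin{proof}
We take $\Sigma=I+\frac37R$. Then $D(\Sigma)\le3m/7\le 3n/14$ and
$\ip{v_{ia}}{\Sigma v_{ia}}\ge\frac37(y_i+\frac73)$. By
Lemma~\ref{lower} and Proposition~\ref{key},
$$
\per A\ge\Big(\frac37e^{-\gamma-3/14}\Big)^n\prod_{i=1}^m\Big(y_i+\frac73\Big)^k
\ge\Big(\frac{3\,e^{3/4-\gamma-3/14}}{7\,k!}\Big)^n(\per G)^k .
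$$
Finally, $\frac37e^{3/4-\gamma-3/14}>0.41>\frac25$.
\end{proof}

The exponent $k$ cannot be increased, whatever constant depending on $k$
replaces $5\,k!/2$. This follows from the first matrix in
Example~\ref{example} as $m\to\infty$. We now obtain \eqref{marcus} for
a class of matrices which includes positive definite ones.

\begin{cor}\label{correlated}
Let $A=(a_{pq})$ have unit diagonal, and put $r_p=\sum_q|a_{pq}|^2$. If
$$
\per A\ge\Big(\frac{5k}2\Big)^n
\qquad\text{or}\qquad
\prod_{p=1}^nr_p\ge(13k)^n,
$$
then $\per A\ge\per G$.
\end{cor}

\begin{proof}
We have $5\,k!/2\le(5k/2)^{k-1}$. Under the first hypothesis,
Theorem~\ref{thmpower} therefore gives $(\per G)^k\le(\per A)^k$.

For the second, we number the vectors $v_1,\ldots,v_n$ and take
$\Sigma=I+\sum_qv_qv_q^*$. Then $\ip{v_p}{\Sigma v_p}=1+r_p$ and
$D(\Sigma)\le n$. By Lemma~\ref{lower},
$$
\per A\ge e^{-(1+\gamma)n}\prod_{p=1}^n(1+r_p).
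$$
Since $13\,e^{-1-\gamma}>5/2$, the second hypothesis implies the first.
\end{proof}

\subsection{Permanents of Kronecker products}

In this subsection $A$ and $B$ are positive semidefinite matrices of
arbitrary orders $n$ and $m$. Liang, So and Zhang conjectured that
$\per(A\otimes B)\ge(\per A)^m(\per B)^n$, see \cite{FZhang}. Here we
form the trial covariance from two optimal covariances by a tensor
product.

\begin{thm}
If $\rank A\le n/20$ and $\rank B\le m/20$, then
$$
\per(A\otimes B)\ \ge\ e^{nm/50}\,(\per A)^m(\per B)^n .
$$
\end{thm}

\begin{proof}
If a diagonal entry of $A$ or $B$ is zero, both sides vanish. Otherwise
$A$ and $B$ are the Gram matrices of nonzero vectors $u_i$ and $w_j$,
which span spaces of dimensions $d\le n/20$ and $d'\le m/20$. Let
$\Theta$ and $\Theta'$ be the operators $I+\Gamma$ which
Lemma~\ref{upper} gives for $A$ and $B$. Then $\tr\Theta=n+d$, so
$$
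\log\det\Theta\le d\log\Big(1+\frac nd\Big)\le\frac{\log21}{20}\,n .
$$
Lemma~\ref{upper} now shows that
$$
\sum_{i=1}^n\log\ip{u_i}{\Theta u_i}\ge\log\per A+\Big(1-\frac{\log21}{20}\Big)n,
$$
and the same holds for $B$, $\Theta'$ and $m$.

The matrix $A\otimes B$ is the Gram matrix of the vectors
$u_i\otimes w_j$. We put $\kappa=(20/21)^2$ and
$\Sigma=\kappa\,\Theta\otimes\Theta'$. Then $\tr\Sigma\le nm$. All
eigenvalues of $\Sigma$ are at least $\kappa>1/e$, so $D(\Sigma)\le nm$.
By Lemma~\ref{lower},
$$
\frac1{nm}\log\frac{\per(A\otimes B)}{(\per A)^m(\per B)^n}
\ge1-\gamma-\frac{\log21}{10}-2\log\frac{21}{20}>\frac1{50}.
$$
\end{proof}

\section{The Proof of Lemmas}\label{lemmas}

\begin{proof}[Proof of Lemma~\ref{lower}]
Let $\E_\Sigma$ be the expectation for the centered complex Gaussian
measure with covariance $\Sigma$. Its density with respect to the
standard one is
$$
\varrho(z)=\frac{\exp\ip{z}{(I-\Sigma^{-1})z}}{\det\Sigma},
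$$
and $\E_\Sigma\log\varrho=D(\Sigma)$. By \eqref{wick} and Jensen's
inequality,
$$
\log\per B=\log\E_\Sigma\frac{\prod_j|\ip{u_j}{z}|^2}{\varrho(z)}
\ge\sum_{j=1}^N\E_\Sigma\log|\ip{u_j}{z}|^2-D(\Sigma).
$$
Under $\E_\Sigma$ the variable $|\ip{u_j}{z}|^2$ is exponential with mean
$\ip{u_j}{\Sigma u_j}$. The mean of its logarithm is therefore
$\log\ip{u_j}{\Sigma u_j}-\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{upper}]
For positive definite $\Theta$ we consider
$$
F(\Theta)=\sum_{j=1}^N\log\ip{u_j}{\Theta u_j}-D(\Theta).
$$
The sum is at most $N\log\tr\Theta$ plus a constant. Hence $F$ tends to
$-\infty$ when an eigenvalue of $\Theta$ tends to $0$ or to $\infty$, and
$F$ attains its maximum at some $\Theta$. We put $\Gamma=\Theta-I$. The
vanishing of the derivative of $F$ at $\Theta$ is
equation~\eqref{critical}. Its left-hand side is positive semidefinite,
so $\Gamma$ is positive semidefinite. Multiplying \eqref{critical} by
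$\Theta$ and taking the trace gives $\tr\Gamma=N$.

For $t\ge0$ and $s>0$ we have $t\le s\,e^{t/s-1}$. We apply this to each
factor in \eqref{wick} and use \eqref{critical} to get
$$
\per B\le e^{-N}\prod_{j=1}^Ns_j\cdot\E\exp\ip{z}{(I-\Theta^{-1})z}.
$$
The last expectation equals $\det\Theta$.
\end{proof}

\end{document}
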